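# The decoding wave of spatially coupled LDPC codes on general BMS channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** El-Khatib, Macris and Urbanke proved that, on the erasure channel at the MAP threshold, continuum coupled density evolution has a unique increasing stationary profile up to translation, and that this profile minimizes the potential. We treat the exact, infinite-dimensional density evolution of a general binary memoryless symmetric (BMS) channel. We construct a travelling wave under a gap condition on the uncoupled potential. If its end state is linearly stable, the wave attracts every front-like initial profile and is unique without any monotonicity assumption. At threshold it is also the unique minimizer of the potential. We verify both conditions for every BMS channel at or near threshold, for all $(l,2l)$ ensembles with $l\ge5$ and for all sufficiently large degrees at any fixed rate.

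## 1. Previous results

The theorem of [1] concerns regular ensembles on the binary erasure channel (BEC) at $\epsilon_{\rm MAP}$. It leaves open non-monotone profiles and general BMS channels. The strongest related results we know are the following.

- For **scalar** recursions, Kudekar, Richardson and Urbanke [3] construct waves under a strictly positive gap condition. El-Khatib, Macris, Richardson and Urbanke [2] prove displacement convexity and uniqueness of the minimizing fixed point. Both papers treat belief propagation on general channels only through scalar approximations.
- For **finite-dimensional** recursions, Kasai [7] proves an endpoint identity for the potential and deduces that a front advances.
- For **BMS channels**, threshold saturation is proved in [5, 6]. El-Khatib and Macris [4] assume, as an Ansatz, that the profile converges to a wave independent of the initial condition. They pose its proof as an open problem.

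Bistable waves also have a classical theory [8–11], and the BEC case of Theorem 2 is close to it. The abstract existence theorem of [11] assumes a bistability structure that is not known for general density evolution.

What is new here is existence, uniqueness, global stability and minimality for the exact BMS recursion. The main obstacle is that degradation consists of infinitely many inequalities, which degenerate at large log-likelihood ratios. Lemmas 4–7 deal with this.

We borrow trapping between translates from [8, 10], sliding from [12], and the comparison of channels by convex functions from [13, 15]. Lemma 2 is a density-valued form of the identities in [3, 7]. The contraction estimate in Section 8 follows the method of [5, 14].

## 2. Setting and results

Fix $l,r\ge3$ and put $d=(l-1)(r-1)$. A *density* is the law of $\theta=|\tanh(L/2)|\in[0,1]$, where $L$ is the log-likelihood ratio of a BMS channel. Densities form a weakly compact convex set $\mathcal X$.

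The check operation $\boxtimes$ multiplies independent $\theta$'s. The variable operation $\circledast$ adds independent $L$'s. Write $x\preceq y$ if $y$ is degraded with respect to $x$. The least density is $\Delta_\infty$ ($\theta=1$) and the greatest is $\Delta_0$ ($\theta=0$).

Fix a channel $c\notin\{\Delta_\infty,\Delta_0\}$ and set
$$\rho(x)=x^{\boxtimes(r-1)},\qquad \lambda(y)=c\circledast y^{\circledast(l-1)},\qquad T=\lambda\circ\rho .$$
The largest fixed point of $T$ is $x_{\rm BP}=\lim T^n\Delta_0$. A fixed point other than $\Delta_\infty$ is called *nontrivial*.

A *profile* is a Borel map $Y:\mathbb R\to\mathcal X$. Put $Y_\tau=Y(\cdot+\tau)$ for a shift $\tau$, and $AY(z)=\int_{-1/2}^{1/2}Y(z+w)\,dw$. Coupled density evolution is
$$QY=A\,\lambda(A\,\rho Y).$$
The *seeded* map $Q_{\rm s}$ is the same, with $c$ replaced by $\Delta_\infty$ at positions $z\le0$. A *monotone wave to $b$* is a nondecreasing profile $X$ with a speed $v$ such that
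$$QX=X(\cdot-v),\qquad X(-\infty)=\Delta_\infty,\qquad X(+\infty)=b.$$

Define
$$\xi_k(x)=1-\mathbb E\theta^{2k},\quad m(x)=\mathbb E\theta^2,\quad B(x)=\mathbb E\sqrt{1-\theta^2},\quad e(x)=\mathbb P(\theta<1).$$
Let $\gamma_k=1/(2k(2k-1)\ln2)$, so that $\sum_k\gamma_k=1$. We use these standard facts [6, 15]. The entropy satisfies
$$H(x)=\sum_k\gamma_k\xi_k(x),\qquad \langle x,y\rangle:=H(x\circledast y)=\sum_k\gamma_k\xi_k(x)\xi_k(y).$$
Both $B$ and $e$ are multiplicative under $\circledast$. Under $\boxtimes$, $1-e$ and $1-\xi_k$ are multiplicative and $1-B$ is supermultiplicative. We extend $\langle\cdot,\cdot\rangle$ bilinearly.

Put $R(p)=1-(1-p)^{r-1}$ and $j(p)=\int_0^p qR'(q)\,dq$. The uncoupled potential of [4, 6] is
$$W(x)=J(x)-U(\rho x),\qquad J(x)=\sum_k\gamma_kj(\xi_k(x)),\qquad U(y)=\tfrac1lH(c\circledast y^{\circledast l}).$$
The coupled potential is
$$\mathcal W[Y]=\liminf_{M\to\infty}\int_{-M}^M\big(J(Y)-U(A\rho Y)\big)\,dz .$$
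On the BEC this is the functional of [1], up to an additive constant caused by centring the window.

Call $c$ *critical* if the minimum of $W$ over the nontrivial fixed points is $0$. This is the potential-threshold condition. On the BEC it means $\epsilon=\epsilon_{\rm MAP}$.

We use two conditions on a nontrivial fixed point $b$. Both concern only the uncoupled system.

- **(G)** Every fixed point $a$ with $\Delta_\infty\prec a\prec b$ has $W(a)>\max(0,W(b))$.
- **(S)** The linearization $\mathcal L$ of $T$ at $b$, defined in Section 3, has spectral radius less than $1$.

**Theorem 1 (existence).** Under (G) there is a monotone wave $(X,v)$ to $b$. Every monotone wave to $b$ satisfies
$$W(b)=\int_{\mathbb R}\big\langle X(z)-X(z-v),\,(\rho X)'(z)\big\rangle\,dz, \tag{1}$$
and $v$ has the sign of $W(b)$. In particular, for all $l,r\ge3$, every critical BMS channel has a stationary monotone wave to some nontrivial fixed point.

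Replacing $X(z)-X(z-v)$ by $vX'(z)$ in (1) gives the velocity formula of [4], up to sign convention.

Put $\bar b=\Delta_0$ if $b=x_{\rm BP}$, and $\bar b=b$ otherwise. Call $Y$ *front-like* if $Y\preceq\bar b$, $Y(-\infty)=\Delta_\infty$, and every limit point of $Y$ at $+\infty$ is $\succeq b$. Neither monotonicity nor continuity is required.

When $c$ is a BEC, all densities in the next theorem are understood to be erasure densities, as in [1]. Theorem 1 and its proof also hold in that smaller space.

**Theorem 2 (stability, uniqueness, minimality).** Assume (S), and let $(X,v)$ be a monotone wave to $b$.

1. We have $|v|<1$. The profile $X$ is strictly increasing and approaches its limits exponentially fast.
2. For every front-like $Y$ there is $\tau$ such that $(Q^nY)(\cdot+nv)\to X_\tau$ uniformly on $\mathbb R$. If $v>0$, the same statement holds for $Q_{\rm s}$.
3. If $Y$ is front-like and $QY=Y(\cdot-v')$, then $v'=v$ and $Y$ is a translate of $X$.
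4. If $W(b)=0$, then among all profiles $Y\preceq\bar b$ with limits $\Delta_\infty$ and $b$, the minimizers of $\mathcal W$ are exactly the translates of $X$, up to null sets.

Let $\mathcal G$ be the set of channels for which $x_{\rm BP}$ is nontrivial and satisfies (G) and (S).

**Theorem 3 (the hypotheses).**

1. The set $\mathcal G$ is open. It contains ${\rm BEC}(\epsilon_{\rm MAP})$ whenever $r>l$.
2. Suppose that
$$r=2l\ge10,\qquad\text{or}\qquad l<r\le2l\ \text{ and }\ r\ge13,\qquad\text{or}\qquad 10\ln^2r\le l<r .$$
Then, for **every** BMS channel, a nontrivial fixed point with $W\le0$ equals $x_{\rm BP}$ and satisfies (G) and (S). In particular, $\mathcal G$ contains a neighbourhood of every critical channel.
3. Let $l,r\ge3$ be arbitrary. Let $c_h$ be a continuous family, increasing in degradation, with $\frac{d}{dh}\xi_1(c_h)>0$ almost everywhere. Then $x_{\rm BP}(c_h)$ satisfies (S) for almost every $h$.

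Thus the Ansatz of [4] holds for channels in $\mathcal G$. As in [1, 4], we work in the continuum limit. For small degrees such as $(3,6)$, we do not verify (G) and (S) for every critical channel.

## 3. Density evolution in a Banach lattice

Identify $x$ with the function $F_x(t)=1-\mathbb E\max(\theta,t)$ on $[0,1]$. This is an affine bijection from $\mathcal X$ onto the concave, nonincreasing, 1-Lipschitz functions with $F(1)=0$. Degradation becomes the pointwise order, and $\Delta_\infty$ becomes $0$.

The set $\mathcal X$ is a lattice. The meet $x\wedge y$ is the pointwise minimum, and the join $x\vee y$ is the infimum of all common upper bounds. Both are continuous. For the join, use that $\min(F+\delta,1-t)\in\mathcal X$ whenever $F\in\mathcal X$.

Let $E=L^1([0,1],\mu)$ with $d\mu=(1-t^2)^{-3/2}dt$. Since $0\le F_x\le1-t$, the norm of $E$ induces the weak topology on $\mathcal X$. Integration by parts gives
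$$\|x\|=B(x),\qquad \xi_k(x)=2k(2k-1)\int_0^1t^{2k-2}F_x\,dt .$$
Hence $\mathcal X$ has diameter $1$, and
$$\sum_k\gamma_k|\xi_k(x)-\xi_k(y)|\le\|x-y\|/\ln2. \tag{2}$$
Write $|Y|_\infty=\sup_z\|Y(z)\|$, and $F_+$ for the positive part of $F\in E$. Every profile $QY$ or $Q_{\rm s}Y$ is 1-Lipschitz.

For $u\in\mathcal X$ and $\theta\sim u$, define $C_uF(t)=\mathbb E[\theta F(t/\theta)1_{t<\theta}]$. Then
$$x\boxtimes u-x'\boxtimes u=C_u(x-x').$$

For the variable operation, associate with $F$ the function $f(s)=\cosh(s/2)F(|\tanh(s/2)|)$. Then $\|F\|=\frac14\int_{\mathbb R}|f|$. Let $\tilde x$ be $e^{-L/2}$ times the law of $L$, restricted to $\mathbb R$. It is an even measure of mass $B(x)$, and $\widetilde{x\circledast u}=\tilde x*\tilde u$. Checking on binary symmetric channels gives $f_x=e^{-|\cdot|/2}*\tilde x$. Therefore
$$x\circledast u=V_ux,\qquad\text{where } V_u:f\mapsto f*\tilde u .$$

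Both operators are positive. Their adjoints are
$$C_u^*\varphi(t)=\mathbb E[\omega(\theta,t)\varphi(\theta t)],\qquad \omega(\theta,t)=\theta^2\Big(\frac{1-t^2}{1-\theta^2t^2}\Big)^{3/2},$$
$$V_u^*\varphi(t)=\mathbb E\Big[\tfrac12\sqrt{1-\theta^2}\,\Big(\varphi\big(\tfrac{t+\theta}{1+t\theta}\big)+\varphi\big(\tfrac{|t-\theta|}{1-t\theta}\big)\Big)\Big].$$
Here $\omega(1,1)=1$, and the second integrand is $0$ at $\theta=1$. In particular,
$$\|C_u\|\le m(u),\qquad \|V_u\|=B(u). \tag{3}$$

For $\mathbf u=(u_1,u_1',\dots,u_n,u_n')$ put
$$K_{\mathbf u}=d^{\,n}V_{u_n'}C_{u_n}\cdots V_{u_1'}C_{u_1},\qquad \varphi_{\mathbf u}=K_{\mathbf u}^*1 .$$
Thus $\|K_{\mathbf u}F\|=\int\varphi_{\mathbf u}F\,d\mu$ for $F\ge0$.

**Lemma 1.**

(a) $\varphi_{\mathbf u}$ is continuous on $[0,1]$, $\|K_{\mathbf u}\|=\max\varphi_{\mathbf u}$, and
$$\varphi_{\mathbf u}(t)\ge\varphi_{\mathbf u}(1)=d^{\,n}\prod_iB(u_i')(1-e(u_i)).$$

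(b) $\varphi_{\mathbf u}(t)$ is jointly upper semicontinuous in $(\mathbf u,t)$, and jointly continuous where $t<1$. Hence $\|K_{\mathbf u}\|$ is upper semicontinuous.

(c) $\varphi_{\mathbf u}(\tanh\frac s2)\le e^{3|s-s'|/2}\varphi_{\mathbf u}(\tanh\frac{s'}2)$ for $s,s'\ge0$.

*Proof.* Induct on the number of factors. For (a), use dominated convergence, $C_u^*\varphi\ge(1-e(u))\varphi$ with equality at $t=1$, and $V_u^*1=B(u)$.

For (b), $\omega$ is upper semicontinuous, and continuous off $(1,1)$. In $V_u^*$ the factor $\sqrt{1-\theta^2}$ removes the singularity at $\theta=1$. Integration against weakly convergent measures preserves both properties.

For (c), the inequality is preserved by mixtures and by translations in $s$, hence by $V_u^*$. For $C_u^*$, write $t=\tanh(s/2)$ and $\theta t=\tanh(\hat s/2)$. Then
$$|\partial_s\ln\omega|+\tfrac32\,\partial_s\hat s=\tfrac32\cdot\frac{t(1-\theta^2)+\theta(1-t^2)}{1-\theta^2t^2}=\tfrac32\cdot\frac{t+\theta}{1+t\theta}\le\tfrac32 .\qquad\square$$

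Telescoping gives $\rho x-\rho x'=(r-1)C_u(x-x')$ and $\lambda y-\lambda y'=(l-1)V_{u'}(y-y')$, where
$$u=\frac1{r-1}\sum_{i=0}^{r-2}x^{\boxtimes i}\boxtimes x'^{\boxtimes(r-2-i)},\qquad u'=\frac1{l-1}\sum_{i=0}^{l-2}c\circledast y^{\circledast i}\circledast y'^{\circledast(l-2-i)}. \tag{4}$$
The operator in (S) is
$$\mathcal L=d\,V_{c\circledast\rho(b)^{\circledast(l-2)}}\,C_{b^{\boxtimes(r-2)}}\quad\text{on }E.$$

We also need one scalar fact. The nontrivial erasure fixed points for ${\rm BEC}(\epsilon)$ solve $\hat\epsilon(p)=\epsilon$, where $\hat\epsilon(p)=p/R(p)^{l-1}$. The function
$$pR'(p)/R(p)=(r-1)\Big/\sum_{i=0}^{r-2}(1-p)^{-i}$$
decreases strictly from $1$ to $0$. So $\hat\epsilon'$ has exactly one zero, where it changes from negative to positive.

## 4. Proof of Theorem 1

Derivatives of profiles are taken in the coordinates $\xi_k$.

**Lemma 2.** If $Y$ is nondecreasing and Lipschitz, then
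$$W(Y(+\infty))-W(Y(-\infty))=\int\langle Y-QY,(\rho Y)'\rangle\,dz .$$

*Proof.* Since $j'=pR'$, the total increment of $J(Y)$ is $\int\langle Y,(\rho Y)'\rangle$. By multilinearity,
$$U(y')-U(y)=\langle\lambda y,y'-y\rangle+O(\|y'-y\|_{\rm TV}^2). \tag{5}$$
The profile $A\rho Y$ is Lipschitz in total variation. So the total increment of $U(A\rho Y)$ is
$$\int\langle\lambda(A\rho Y),A(\rho Y)'\rangle=\int\langle QY,(\rho Y)'\rangle .$$
All terms are nonnegative, which justifies exchanging sums and integrals. $\square$

This proves (1). If $v\ne0$, the integrand in (1) has the weak sign of $v$, and is nonzero wherever $\xi_1(\rho X)'>0$. That set has positive measure, so $v$ has the sign of $W(b)$.

**A truncated problem.** For $M\ge1$, consider the nondecreasing 2-Lipschitz profiles equal to $\Delta_\infty$ for $z\le-M-1$ and to $b$ for $z\ge M+1$. They form a compact convex set. Put
$$I(Y)=\int_{-M-1}^{M+1}\big(B(Y)-\tfrac12B(b)\big)\,dz,\qquad v(Y)=\max(-2,\min(2,-I(Y))).$$
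Let $\chi(z)=\min(1,(M+1-|z|)_+)$. Map $Y$ to
$$z\mapsto\chi(z)\,(QY)(z+v(Y))+(1-\chi(z))\big(1_{z<0}\Delta_\infty+1_{z\ge0}\,b\big).$$
This is a continuous self-map. Schauder's theorem gives a fixed point $X^M$; let $v_M=v(X^M)$.

If $v_M=2$, the value at $z$ depends only on values in $[z+1,\infty)$. Induction from the right gives $X^M=b$ on $[-M,\infty)$. Then $I(X^M)>0$, contradicting $v_M=2$. Symmetrically, $v_M\ne-2$. Hence
$$|I(X^M)|<2. \tag{6}$$
Pass to a subsequence on which $v_M\to v$ and either all $v_M\le0$ or all $v_M\ge0$.

**The case $v_M\le0$.** Here $X^M\preceq QX^M$ on $(-\infty,M]$. For $\zeta\le M$, apply Lemma 2 to $X^M(\min(\cdot,\zeta))$. The integrand can be positive only on $[\zeta-1,\zeta]$, so
$$W(X^M(\zeta))\le H(\rho X^M(\zeta))-H(\rho X^M(\zeta-1)). \tag{7}$$
Choose $z_M$ with $B(X^M(z_M))=B(b)/4$. By (6), $M-z_M\to\infty$. Along a subsequence, $X^M(\cdot+z_M)$ converges locally uniformly to a nondecreasing profile $X$. By (7), $W(X(\pm\infty))\le0$.

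The equation $X=(QX)(\cdot+v)$ holds for $z>1$. So $X(+\infty)$ is a nontrivial fixed point, and (G) forces $X(+\infty)=b$. Now (6) forces $z_M+M\to\infty$, and the equation holds everywhere. Thus $X(-\infty)$ is a fixed point different from $b$. By (G) it is $\Delta_\infty$.

**The case $v_M\ge0$.** Apply Lemma 2 to $X^M(\max(\cdot,\zeta))$ for $\zeta\ge-M$. This gives
$$W(X^M(\zeta))\le W(b)+H(\rho X^M(\zeta+1))-H(\rho X^M(\zeta)).$$
Centre at a point $z_M$ where $B=3B(b)/4$. By (6), $z_M+M\to\infty$, and a limit $X$ has $W(X(\pm\infty))\le W(b)$. As before, (G) gives $X(-\infty)=\Delta_\infty$, then (6) gives $M-z_M\to\infty$, and then (G) gives $X(+\infty)=b$.

Finally, $B(Tx)\le((r-1)B(x))^2$, so the nontrivial fixed points form a compact set. For a critical channel, choose one with $W=0$ and least $B$. It satisfies (G). $\square$

## 5. Comparison with the wave

In Sections 5–7 we assume the hypotheses of Theorem 2. Put $PY=(QY)(\cdot+v)$, so that $PX_\tau=X_\tau$. Fix $N$ with $\|\mathcal L^N\|<1/2$. Iterating (4) gives
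$$(P^NY-P^NY')(z)=\int_{[-\frac12,\frac12]^{2N}}K_{\mathbf u(z,w)}\,(Y-Y')\Big(z+Nv+\sum_iw_i\Big)\,dw. \tag{8}$$
The coefficients $\mathbf u(z,w)$ depend only on the restrictions of $Y,Y'$ to $\mathcal J_z=[z+Nv-N,z+Nv+N]$. This dependence is uniformly Lipschitz.

The linearization at $\Delta_\infty$ is zero, because $l\ge3$. So Lemma 1(b) gives $\delta_0>0$ with the following property.

**(LC)** If on $\mathcal J_z$ both profiles are within $\delta_0$ of $b$, or both are within $\delta_0$ of $\Delta_\infty$, then every operator in (8) has norm at most $1/2$.

**Lemma 3.** We have $|v|<1$, and $X$ approaches its limits exponentially fast.

*Proof.* The function $g(z)=\|b-X(z)\|$ is nonincreasing. By (LC), $g(z)\le\frac12g(z+Nv-N)$ for large $z$.

If $v\ge1$, then $g$ vanishes on a maximal half-line $[z_0,\infty)$. For $z<z_0$, one step of $P$ gives $g(z)\le d\,(z_0-z)\,g(z)$. This contradicts maximality. So $v<1$, and the first inequality gives exponential decay.

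The same argument for $\|X(z)\|$ at $-\infty$ gives $v>-1$ and exponential decay there. $\square$

**Lemma 4.** For all $z$ we have $X(z)\notin\{\Delta_\infty,\Delta_0\}$. If $c$ is not a BEC, then $\rho X(z)$ has support $[0,1]$ for all $z$.

*Proof.* We have $X(z)\preceq c\ne\Delta_0$. By continuity of $X$ and the wave equation,
$$\operatorname{supp}X(z)\supseteq\operatorname{supp}T(X(z'))\qquad\text{if }|z+v-z'|<1. \tag{9}$$
Since $|v|<1$, this applies whenever $|z-z'|<1-|v|$. So the property $X(z)\ne\Delta_\infty$ spreads to all $z$.

Let $\bar s(z)\in[0,\infty]$ be the essential supremum of $|L|$ under $X(z)$. A check node with $r-1$ inputs equal to $s\ge0$ outputs at least $s-\ln(r-1)$, because $\tanh(na)\le n\tanh a$. Taking $z'=z$ in (9) gives
$$\bar s(z)\ge2(\bar s(z)-\ln(r-1)).$$
Since $\bar s(z)\to\infty$ at $-\infty$, it is infinite for very negative $z$. By (9) it is infinite everywhere. Thus $1\in\operatorname{supp}X(z)$ for all $z$.

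Fix $z$. Let $S$ be the set of $s\in\mathbb R$ with $|\tanh(s/2)|\in\operatorname{supp}X(z)$, and define $\Gamma$ in the same way from $\rho X(z)$. Both sets are closed, symmetric and nonempty. Since $1\in\operatorname{supp}X(z)$, we have $S\subseteq\Gamma$, and $\operatorname{supp}\rho X(z)$ contains the square of each point of $\operatorname{supp}X(z)$.

As $c$ is not a BEC, its support contains a finite log-likelihood ratio $a>0$. Take $s_0\in\Gamma$ and put $g=a+(l-3)s_0$. By (9),
$$\pm g+\Gamma+\Gamma\subseteq S\subseteq\Gamma .$$
Taking opposite summands gives $\pm g\in\Gamma$. It follows that $S=\Gamma$ and $\Gamma\pm2g=\Gamma$. Hence $g+\Gamma$ is a closed subgroup of $\mathbb R$.

The set $S$ contains both points $\pm a+(l-1)s_0$, so it contains a nonzero point. Repeatedly squaring the corresponding $\theta$ gives distinct points of $S$ converging to $0$. The subgroup is therefore not discrete, and $\Gamma=\mathbb R$. $\square$

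**Lemma 5 (strong comparison).** Let $Y$ be continuous, with $Y\preceq X_\tau$ and $Y(z_0)\ne X_\tau(z_0)$. Then
$$F_{P^nY(z)}(t)<F_{X_\tau(z)}(t)\qquad\text{for }t<1\text{ and }|z+nv-z_0|<n .$$
The same holds with both inequalities reversed. Moreover, $\partial_zF_{X(z)}(t)$ is continuous and positive on $\mathbb R\times[0,1)$.

*Proof.* Use (4) for the pair $X_\tau,Y$. By Lemma 4, $u\ne\Delta_0$, so $C_u$ does not annihilate a nonzero nonnegative function. Hence $A\rho X_\tau-A\rho Y$ is nonnegative and nonzero at each point within distance less than $1/2$ of $z_0$.

The mixture $u'$ contains the component $c\circledast(A\rho X_\tau)^{\circledast(l-2)}$. If $c$ is not a BEC, Lemma 4 shows that $\tilde u'$ has full support in $\mathbb R$. So at those points $\lambda(A\rho X_\tau)-\lambda(A\rho Y)$ is positive for every $t<1$. On the BEC this difference is a positive multiple of $1-t$. Averaging proves the case $n=1$, and induction gives the rest. The reversed case is identical.

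Put $\hat X=\lambda(A\rho X)$. Then $X'(z)=\hat X(z+v+\frac12)-\hat X(z+v-\frac12)$. The first part, applied to $X\preceq X_1$, gives $X(z)\ne X(z+1)$ for all $z$. The preceding paragraph then shows that this derivative is positive for $t<1$. $\square$

**Lemma 6.** If $c$ is not a BEC, then $e(X(z))=e(b)$ for all $z$.

*Proof.* Put $\epsilon=e(c)$ and $\alpha=B(c)/\epsilon<1$. Let $P_\epsilon$ be the scalar version of $P$ for ${\rm BEC}(\epsilon)$, with the same shift $v$. The nondecreasing functions $\beta=B(X)$ and $\eta=e(X)$ satisfy
$$0<\beta\le\eta,\qquad \eta=P_\epsilon\eta,\qquad \beta\le\alpha P_\epsilon\beta .$$
Choose $z_1$ with $d\,((r-1)\beta(z_1+2))^{l-2}\le\frac12$, and put $h=(1-\alpha)\beta(z_1)>0$. We claim that $\beta_\tau\le\eta$ implies $\beta_{\tau+h}\le\eta$.

Indeed, $\beta_\tau\le\alpha P_\epsilon\eta=\alpha\eta$. As $\beta$ is 1-Lipschitz, $\beta_{\tau+h}\le\alpha\eta+h$. At a point where $\beta_{\tau+h}(z)>\eta(z)$, this gives $\beta_{\tau+h}(z)<\beta(z_1)$, so $z+\tau+h<z_1$. By the choice of $z_1$, at such a point
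$$(\beta_{\tau+h}-\eta)(z)\le\big(P_\epsilon\beta_{\tau+h}-P_\epsilon\min(\beta_{\tau+h},\eta)\big)(z)\le\tfrac12\sup(\beta_{\tau+h}-\eta)_+ .$$
The supremum is therefore zero, which proves the claim.

Iterating the claim gives $B(b)\le\eta\le e(b)$ everywhere. Both $\eta(-\infty)$ and $e(b)$ solve $\hat\epsilon(p)=\epsilon$. Also $\hat\epsilon(B(b))\le B(c)<\epsilon$. Since $\hat\epsilon$ decreases and then increases, that equation has at most one solution in $[B(b),1]$. Hence $\eta(-\infty)=e(b)$. $\square$

Let $\mathcal I_\sigma$ be the set of profiles between $X_{-\sigma}$ and $X_\sigma$. The next lemma reduces comparison to a compact box in $(z,t)$.

**Lemma 7.** For each $\sigma>0$ there are $\delta_*>0$ and a box $[-Z,Z]\times[0,t_0]$, with $t_0<1$, having the following property. Let $Y,Y'$ be within uniform distance $\delta_*$ of $\mathcal I_\sigma$. If $F_{Y(z)}(t)\le F_{Y'(z)}(t)$ on the box, then
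$$|(P^NY-P^NY')_+|_\infty\le\tfrac12|(Y-Y')_+|_\infty .$$

*Proof.* By positivity, the positive part of (8) is at most the same integral with $(Y-Y')_+$ in place of $Y-Y'$. For $Z_1$ large and $\delta_*$ small, (LC) handles all $|z|\ge Z_1$.

Put $Z=Z_1+2N$ and let $|z|<Z_1$. All positions involved in (8) then lie in $[-Z,Z]$, where $(Y-Y')_+$ is supported in $t>t_0$. On the BEC it vanishes there, and we are done. Otherwise it suffices to arrange that $\varphi_{\mathbf u}\le\frac12$ on $[t_0,1]$.

First let $Y,Y'\in\mathcal I_\sigma$. This set is $P$-invariant, so the coefficients lie in the compact set defined by
$$u_i\succeq X(-Z-\sigma)^{\boxtimes(r-2)},\qquad u_i'\preceq c\circledast\rho(b)^{\circledast(l-2)} .$$
On this set, Lemma 6 gives $1-e(u_i)\le(1-e(b))^{r-2}$. By Lemma 1(a),
$$\varphi_{\mathbf u}(1)\le(\mathcal L^{*N}1)(1)\le\|\mathcal L^N\|<\tfrac12 .$$
By Lemma 1(b) and compactness, $\varphi_{\mathbf u}(t)<\frac12$ for all $t$ near $1$ and all $\mathbf u$ near this set. Choose $t_0$ and $\delta_*$ accordingly. $\square$

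## 6. Stability and uniqueness

Lemmas 3 and 5 prove Theorem 2(1).

**Lemma 8 (local stability).** For $q,\eta\in(0,1)$ there is $\delta>0$ with the following property. If profiles $Y^{(n)}$ satisfy $|Y^{(0)}-X|_\infty\le\delta$ and $|Y^{(n+1)}-PY^{(n)}|_\infty\le\delta q^n$, then
$$|(Y^{(n)}-X_\eta)_+|_\infty+|(X_{-\eta}-Y^{(n)})_+|_\infty\to0 .$$

*Proof.* Increasing $q$, assume $q^N\ge3/4$. Take $\delta_*,Z,t_0$ from Lemma 7 with $\sigma=1$. By Lemma 5, $\partial_zF_X\ge\alpha>0$ on $[-Z-1,Z+1]\times[0,t_0]$.

A difference $F_x-F_y$ is 1-Lipschitz and vanishes at $1$. Therefore
$$\max(F_x-F_y)\le\sqrt{2\|(x-y)_+\|}. \tag{10}$$
Put $\varepsilon_k=4Nd^N\delta q^{kN}$, $\tau_0=0$ and $\tau_{k+1}=\tau_k+\sqrt{2\varepsilon_k}/\alpha$. Choose $\delta$ so small that $\tau_k\le\eta$ and $2(\varepsilon_k+\tau_k)<\delta_*$ for all $k$. We prove by induction that
$$|(Y^{(kN)}-X_{\tau_k})_+|_\infty\le\varepsilon_k,\qquad |(X_{-\tau_k}-Y^{(kN)})_+|_\infty\le\varepsilon_k .$$

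These bounds hold for $k=0$. If they hold for $k$, then $|Y^{(kN)}-X|_\infty<\delta_*$. By (10), $Y^{(kN)}$ lies between $X_{-\tau_{k+1}}$ and $X_{\tau_{k+1}}$ on the box. Lemma 7 bounds the corresponding positive parts for $P^NY^{(kN)}$ by $\varepsilon_k/2$. The errors in $N$ steps add at most $\varepsilon_k/4$, which completes the induction.

Intermediate times follow because one step of $P$ enlarges positive parts of differences by at most a factor $d$. $\square$

**Lemma 9 (sliding).** Let $\Omega\subseteq\mathcal I_\sigma$ be a nonempty set of continuous profiles, compact in the uniform metric. Suppose each $Y\in\Omega$ satisfies $Y\preceq PY'$ for some $Y'\in\Omega$. Then $\Omega$ contains a translate of $X$. The same holds with $\succeq$ in place of $\preceq$.

*Proof.* Let $\tau\in[-\sigma,\sigma]$ be the least shift with $Y\preceq X_\tau$ for all $Y\in\Omega$. Suppose $X_\tau\notin\Omega$. By compactness, there is a bounded interval in which every member of $\Omega$ differs somewhere from $X_\tau$.

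Take the box of Lemma 7 for $\sigma+1$. For every $n$, each $Y\in\Omega$ lies below some $P^nY'$ with $Y'\in\Omega$. By Lemma 5 and $|v|<1$, each $Y\in\Omega$ is strictly below $X_\tau$ on the box. By compactness there is $h\in(0,1)$ such that all of $\Omega$ lies below $X_{\tau-h}$ on the box.

Let $s=\sup_{Y\in\Omega}|(Y-X_{\tau-h})_+|_\infty$. Lemma 7 gives $s\le s/2$. So $s=0$, contradicting the choice of $\tau$. The other case is symmetric. $\square$

**Proof of Theorem 2(2).** The map $P$ preserves front-like profiles, and $P^nY\preceq T^n\bar b\to b$. After finitely many steps we may therefore assume $Y\preceq b'$, where $b'\succeq b$ is as close to $b$ as we wish.

For large $\tau$, the profile $Y\vee X_\tau$ is then uniformly close to $X_\tau$. Indeed, on a left half-line $Y$ is close to $\Delta_\infty$, and $\vee$ is uniformly continuous. On the complementary half-line, $X_\tau\preceq Y\vee X_\tau\preceq b'$ and both bounds are close to $b$.

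Likewise, $Y\wedge X_{-\tau}$ is uniformly close to $X_{-\tau}$. Their distance at $z$ is at most $\min(\|X(z-\tau)\|,\|(b-Y(z))_+\|)$.

Apply Lemma 8 to these two profiles. By monotonicity, $Y^{(n)}=P^nY$ satisfies, for some $\sigma$,
$$|(Y^{(n)}-X_\sigma)_+|_\infty+|(X_{-\sigma}-Y^{(n)})_+|_\infty\to0. \tag{11}$$
The iterates are 1-Lipschitz, and (11) controls their tails. So the orbit is precompact in the uniform metric. Its set $\Omega$ of limit points is compact, lies in $\mathcal I_\sigma$, and satisfies $P\Omega=\Omega$. By Lemma 9, $\Omega$ contains a translate of $X$. By Lemma 8 with arbitrarily small $\eta$, the whole orbit converges to that translate.

Now let $v>0$ and $Y^{(n)}=(Q_{\rm s}^nY)(\cdot+nv)$. For every profile $Y'$,
$$Q_{\rm s}Y'\preceq QY',\qquad |QY'-Q_{\rm s}Y'|_\infty\le d\sup_{z\le1}\|Y'(z)\| .$$
By the result just proved, $Q^nY$ is within $\delta_0$ of $\Delta_\infty$ on $z\le nv-C$ for large $n$. Applying (LC) over the last $\lfloor nv/(4N)\rfloor$ blocks of $N$ steps shows that $\sup_{z\le1}\|Q^nY(z)\|$ decays exponentially. Hence so does $|Y^{(n+1)}-PY^{(n)}|_\infty$.

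The upper bound in (11) follows from $Q_{\rm s}^nY\preceq Q^nY$. For the lower bound, run $Q_{\rm s}$ from $Y\wedge X_{-\tau}$. This orbit lies below $X(\cdot-\tau-nv)$. By Lemma 3, its one-step errors are $O(e^{-\gamma(\tau+nv)})$ for some $\gamma>0$. So Lemma 8 applies to it for large $\tau$.

Thus (11) holds. Since the errors tend to zero, the limit set again satisfies $P\Omega=\Omega$. Lemmas 9 and 8 finish the proof as before. $\square$

**Proof of Theorem 2(3).** By (2) of the theorem, $Y(\cdot+n(v-v'))\to X_\tau$. If $v'\ne v$, the pointwise limit is $\Delta_\infty$ or is $\succeq b$. Both are impossible, because $X$ is strictly increasing. So $v'=v$ and $Y=X_\tau$. $\square$

## 7. Proof of Theorem 2(4)

Here $W(b)=0$ and $v=0$. The integrand of $\mathcal W[X]$ is integrable, by (2) and Lemma 3. Define
$$D(x,x')=J(x)-J(x')-\langle x',\rho x-\rho x'\rangle=\sum_k\gamma_k\int_{\xi_k(x')}^{\xi_k(x)}(p-\xi_k(x'))R'(p)\,dp .$$
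This is continuous and nonnegative. It vanishes only when $x=x'$, since the moments determine the density.

Replace $Y$ by $QY$ on an interval $I$ of length at most $1$. This changes $A\rho Y$ by $O(|I|)$ in total variation, on a set of length at most $2$. By (5), the potential changes by
$$-\int_ID(Y,QY)\,dz+O(|I|^2), \tag{12}$$
with a constant independent of $Y$.

**Compact perturbations.** Take a minimizing sequence $Y^{(n)}\preceq\bar b$ among the profiles equal to $X$ outside $[-M,M]$. Apply (12) to each interval of a fixed partition, let $n\to\infty$, and then let the mesh tend to zero. This gives
$$\int_{-M}^MD(Y^{(n)},QY^{(n)})\,dz\to0 .$$
The profiles $QY^{(n)}$ are equicontinuous. So a subsequence of $Y^{(n)}$ converges almost everywhere to a minimizer $Y$, with $Y=QY$ on $[-M,M]$ and $Y=X$ elsewhere.

It follows that $Y\vee X\preceq Q(Y\vee X)=:Y^+$. By Theorem 2(2), the orbit of $Y^+$ increases to a translate of $X$. Hence $Y^+\in\mathcal I_\sigma$ for some $\sigma$. Lemma 9, applied to $\{Y^+\}$, shows that $Y^+$ is a translate of $X$. It equals $X$ outside $[-M-1,M+1]$, so $Y^+=X$ and $Y\preceq X$.

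The same argument with $Y\wedge X$ gives $Y\succeq X$. Thus $X$ minimizes $\mathcal W$ among its compact perturbations.

**General profiles.** Let $Y\preceq\bar b$ have limits $\Delta_\infty$ and $b$. Replace it by $X$ outside $[-M,M]$. Since $W(\Delta_\infty)=W(b)=0$, the new profile has potential
$$\int_{-M}^M\big(J(Y)-U(A\rho Y)\big)\,dz+o(1).$$
Hence $\mathcal W[Y]\ge\mathcal W[X]$.

If equality holds, (12) gives $\int_ID(Y,QY)\le C|I|^2$ for all short intervals $I$. So $Y=QY$ almost everywhere. Then $QY$ is an exact front-like solution, and Theorem 2(3) shows that it is a translate of $X$. $\square$

## 8. Proof of Theorem 3

At any fixed point $a$ we have $U(\rho a)=\langle a,\rho a\rangle/l$. Therefore
$$W(a)=\sum_k\gamma_k\Psi(\xi_k(a)),\qquad \Psi(p)=j(p)-pR(p)/l. \tag{13}$$

### Part 1

Let $c_0\in\mathcal G$ and $b=x_{\rm BP}(c_0)$. By Lemma 1(b), for $c$ near $c_0$, the map $T_c^N$ is a contraction of a fixed small closed ball about $b$ into itself. Its fixed point $b_c$ tends to $b$. By uniqueness it is fixed by $T_c$, and by Lemma 1(b) it satisfies (S).

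Other nontrivial fixed points stay away from both $b$ and $\Delta_\infty$. As $c\to c_0$, they can accumulate only at fixed points of $T_{c_0}$ strictly between these two. Hence $b_c=x_{\rm BP}(c)$ for $c$ near $c_0$, and (G) persists by continuity of $W$.

For $c_0={\rm BEC}(\epsilon_{\rm MAP})$, the density $b$ is an erasure density whose parameter $p_*$ satisfies $\Psi(p_*)=0$. Since $\Psi(0)=0$ and $\Psi'=-\hat\epsilon'R^l/l$, we have $\Psi>0$ on $(0,p_*)$ and $\hat\epsilon'(p_*)>0$.

The operator $\mathcal L$ is multiplication by $1-p_*\hat\epsilon'(p_*)/\hat\epsilon(p_*)\in[0,1)$, so (S) holds. Any intermediate fixed point in $\mathcal X$ has $0<\xi_k\le p_*$ for all $k$, with $\xi_k<p_*$ for some $k$. By (13) it has $W>0$, so (G) holds.

### Part 2

Let $a$ be a nontrivial fixed point with $W(a)\le0$. Put $y=\rho a$, $m=m(a)$ and $p=1-m$. Define
$$\kappa(t)=d\,\frac{t^{r-2}\sqrt{1-t}}{1-t^{r-1}}=\frac{d}{\sqrt{1-t}\,\sum_{i=0}^{r-2}t^{-i}},$$
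an increasing function on $(0,1)$.

**Step 1: it suffices to prove $\kappa(m)<1$.** Let $b=x_{\rm BP}$ and $x_s=(1-s)a+sb$ for $0\le s\le1$. Then $m(x_s)\le m$. Using (3) and $1-m(x)\le B(x)\le\sqrt{1-m(x)}$, we get
$$\frac{d}{ds}\ln\frac{B(x_s)}{B(\rho x_s)^{l-1}}\ge\frac{\|b-a\|}{B(x_s)}\,(1-\kappa(m)).$$
The ratio on the left equals $B(c)$ at both endpoints. So $\kappa(m)<1$ forces $a=b$. It also gives
$$\|\mathcal L\|\le d\,m^{r-2}B(a)/B(y)\le\kappa(m)<1 .$$
Since this applies to every nontrivial fixed point with $W\le0$, (G) follows too.

**Step 2: a lower bound on $p$.** Let $u=c\circledast y^{\circledast(l-2)}$ and $\alpha_n=\langle y,u^{\circledast n}\circledast y\rangle$. Cauchy–Schwarz gives $\alpha_n^2\le\alpha_0\alpha_{2n}$, and (2) gives $\alpha_n\le B(u)^n/\ln2$. Iterating the first inequality and taking roots yields $\alpha_1\le B(u)\alpha_0$. Thus
$$l\,U(y)\le R(p)^{(l-2)/2}\langle y,y\rangle .$$
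Since $q\ge R(q)/(r-1)$, we have $j\ge R^2/(2r-2)$. Hence $J(a)\ge\langle y,y\rangle/(2r-2)$. Now $W(a)\le0$ implies
$$R(p)\ge\Big(\frac l{2r-2}\Big)^{2/(l-2)}. \tag{14}$$

Below, $q\le\frac12$ is defined by $4q(1-q)=p$. We use $\xi_k(a)\le1-m^k$, which is Jensen's inequality. We also use $h_2(t)\le t\log_2(\mathrm e/t)$ for the binary entropy; the right side is increasing on $(0,1]$.

**Step 3: the cases with $r\le2l$.** At $(l,r)=(5,10)$ we have $\kappa(2/3)<0.84$, and this value decreases along $r=2l$. For $r\ge13$, the bound $d\le(r-1)(r-2)$ gives $\kappa(2/3)<0.89$. So it suffices to exclude $m\ge2/3$.

Assume $m\ge2/3$. By (14), $R(p)>0.4$, so $m^{r-1}<0.6$. Since $l\ge r/2$,
$$\tfrac r2\Psi(1-t)\ge g(t):=t-\tfrac12-\tfrac{r-2}2t^{r-1}+\tfrac{r-3}2t^r .$$
By the AM–GM inequality,
$$g(t)+\tfrac12(1-t)^2=\tfrac{t^2}2\big(1-(r-2)t^{r-3}+(r-3)t^{r-2}\big)\ge0 .$$
Therefore (13) gives
$$\tfrac r2W(a)\ge\gamma_1g(m)-\tfrac12\sum_{k\ge2}\gamma_k(1-m^k)^2. \tag{15}$$

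We first bound the sum. With the term $k=1$ included, it equals
$$H\big({\rm BSC}(q)^{\circledast2}\big)=\tfrac p2+\nu\,h_2(q^2/\nu)\le\tfrac p2+q^2\log_2(\mathrm e/q^2),\qquad \nu=q^2+(1-q)^2 .$$
As $p\le1/3$, we have $q\le p/3.6$. Using $p\ln(C/p)\le C/\mathrm e$, we obtain
$$\sum_{k\ge2}\gamma_k(1-m^k)^2\le\frac p2+\frac{\gamma_1p^2}{3.24}\ln\frac{3.6\,\mathrm e^{-2.74}}p\le0.52\,p .$$

Next,
$$\frac{g(t)}{1-t}=\tfrac12\Big(-1+\sum_{i=1}^{r-2}t^i-(r-3)t^{r-1}\Big).$$
The coefficients of its derivative change sign once, so it increases and then decreases. Its minimum on $\{t\ge2/3,\ t^{r-1}\le0.6\}$ is therefore attained at an endpoint.

- At $t=2/3$ it equals $\frac12-\frac r2(2/3)^{r-1}>0.369$.
- At $t^{r-1}=0.6$, AM–GM bounds it below by $\frac12\big((r-2)\sqrt{0.6}-0.6(r-3)-1\big)>0.49$.

Since $\gamma_1>0.72$, (15) gives $\frac r2W(a)\ge(0.369\,\gamma_1-0.26)\,p>0$. This is a contradiction.

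**Step 4: the case $10\ln^2r\le l<r$.** These inequalities force $\ln r>5$. By (14), $R(p)\ge\mathrm e^{-2/45}>0.95$. Hence $p\ge0.95/r$, and
$$lJ(a)\ge l\,j(p)\ge0.45\,l/r .$$
On the other hand, $q\le p/2$ gives
$$\langle a,y\rangle\le H(a)\le h_2(q)\le\tfrac p2\log_2(6r)\le p\ln r .$$
So $W(a)\le0$ implies $p\ge4.5(\ln r)/r$. Then $m^{r-2}\le r^{-4}$, and $\kappa(m)\le r^{-2}/0.95<1$.

### Part 3

The densities $b_h=x_{\rm BP}(c_h)$ increase with $h$. So for almost every $h$, the function $B(b_h)$ has a finite derivative and $\xi_1(c_h)$ has a positive derivative. Fix such an $h$. We may assume $b_h\ne\Delta_\infty$, since otherwise $\mathcal L=0$.

By (4), for $\delta>0$,
$$b_{h+\delta}-b_h=K_\delta(b_{h+\delta}-b_h)+G_\delta,\qquad G_\delta=V_w(c_{h+\delta}-c_h)\ge0 .$$
Here $w=\rho(b_h)^{\circledast(l-1)}$, and the coefficients of $K_\delta$ converge to those of $\mathcal L$ as $\delta\to0$. By positivity,
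$$\sum_{n\ge0}\|K_\delta^nG_\delta\|\le\|b_{h+\delta}-b_h\|=O(\delta).$$

Put $\psi(\tanh\frac s2)=\mathrm e^{-3s/2}$. Then $\psi\,d\mu\ge dt/8$, and $V_w^*\psi\ge\alpha\psi$ with $\alpha=\int\mathrm e^{-3|L|/2}\,d\tilde w>0$. Lemma 1(c) gives
$$\|K_\delta^nG_\delta\|\ge(K_\delta^{*n}1)(0)\int\psi\,G_\delta\,d\mu\ge\frac\alpha{16}(K_\delta^{*n}1)(0)\,\big(\xi_1(c_{h+\delta})-\xi_1(c_h)\big).$$
Let $\varphi_n=\mathcal L^{*n}1$. Dividing by $\delta$ and using Fatou's lemma and Lemma 1(b), we get $\sum_n\varphi_n(0)<\infty$.

By Lemma 1(a), $\varphi_1(1)^n\le\varphi_n(0)$, so $\varphi_1(1)<1$. Choose $t_0<1$ and $\beta<1$ with $\varphi_1\le\beta$ on $[t_0,1]$. On that interval, $\varphi_n=\mathcal L^*\varphi_{n-1}\le\beta\max\varphi_{n-1}$. On $[0,t_0]$, Lemma 1(c) gives $\varphi_n\le C\varphi_n(0)$. Hence
$$\|\mathcal L^n\|\le\max\big(\beta\|\mathcal L^{n-1}\|,\ C\varphi_n(0)\big).$$
It follows that $\|\mathcal L^n\|\to0$, which is (S). $\square$
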